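\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sort}{\mathsf{sort}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\mx}{\mathtt{x}}
\newcommand{\my}{\mathtt{y}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\red}{\longrightarrow}
\newcommand{\reds}{\longrightarrow^{*}}
\newcommand{\er}[1]{\ulcorner #1\urcorner}
\newcommand{\chk}[1]{#1^{\mathsf{c}}}
\newcommand{\syn}[1]{#1^{\mathsf{i}}}

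\title{Generic bidirectional typing, up to conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felicissimo defined declarative and bidirectional type systems for a general
class of dependent type theories. He proved that they are equivalent, and that
the bidirectional system is decidable when the theory is strongly normalizing.
We give a simpler, self-contained proof of these results by regarding contexts
and sorts up to conversion. In the declarative system this lets us type the
arguments of an operation independently of one another, so that subject
reduction and the typing of arguments recovered by matching both follow from
one short lemma. In the bidirectional system it makes proof search
deterministic, so that decidability comes out of the soundness proof. Weak
normalization suffices.
\end{abstract}

\section{Introduction}

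A bidirectional type checker verifies less than a declarative derivation
records. Compare the two rules for application in a dependent type theory:
\begin{mathpar}
\inferrule
 {\Gamma\vdash A\ \mathsf{type}\\ \Gamma,x:A\vdash B\ \mathsf{type}\\\\
  \Gamma\vdash t:\Pi x{:}A.B\\ \Gamma\vdash u:A}
 {\Gamma\vdash t\,u:B[u/x]}
\and
\inferrule
 {\Gamma\vdash t\Rightarrow C\\ C\reds\Pi x{:}A.B\\\\ \Gamma\vdash u\Leftarrow A}
 {\Gamma\vdash t\,u\Rightarrow B[u/x]}
\end{mathpar}
The second rule reads $A$ and $B$ off a reduct of $C$ and never checks them. In
a fixed theory, subject reduction and one inversion show that this is safe.
Matters are less clear when the typing rules are supplied by the user.

\paragraph*{Generic bidirectional typing}
Felicissimo~\cite{fel} treats that situation. In his framework a theory consists
of schematic typing rules and rewrite rules, and the arguments erased from the
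syntax are recovered by matching against patterns. He proves three theorems.
\emph{Soundness} says that what the bidirectional system accepts is
declaratively typed. \emph{Annotability} says that a declaratively typed term
is accepted once enough ascriptions are inserted. \emph{Decidability} says that
acceptance can be decided if the theory is strongly normalizing.

The delicate point is to show that the recovered arguments are well-typed. They
may lie deep inside a pattern, under binders, and their sorts depend on one
another and on further erased arguments that are known only up to conversion.
The induction in~\cite{fel} therefore splits the matching substitution into a
part already typed, a part being typed and a part not yet reached. It also
splits argument lists in two and carries conversion hypotheses on both the
context and the sort.

\paragraph*{Our contribution}
We prove the three theorems for the same systems, with no additional
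hypothesis. Our method is to regard contexts and sorts up to conversion for as
long as possible.

In the declarative system, call a term \emph{loosely typed} if it becomes typed
after a conversion of its context and sort. Replacing one argument of an
operation by a convertible term does not affect the loose typing of the others.
The arguments can thus be examined separately and in any order, and one lemma
assembles the results into a derivation (Lemma~\ref{assembly}). Subject
reduction follows at once. So does the typing of recovered arguments
(Lemma~\ref{typed-match}): we follow one path of the pattern at a time, split
nothing, and assume no typing of the substitution along the way.

In the bidirectional system, the choices made during proof search are invisible
up to conversion (Lemma~\ref{runs}). This observation replaces the separate
invariance and functionality lemmas of~\cite{fel}, and decidability no longer
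needs an induction of its own.

Finally, we allow for conversion in the hypothesis of the substitution lemma.
One induction (Lemma~\ref{subst}) then gives all that we need of weakening,
substitution and context conversion, for which~\cite{fel} uses five.

We use no lemma of~\cite{fel}. We take from the literature only the basic facts
about untyped substitution and rewriting stated in Section~\ref{sec:theories}.

\paragraph*{Plan of the paper}
Section~\ref{sec:theories} recalls the notion of theory.
Section~\ref{sec:decl} presents the declarative system and its metatheory.
Section~\ref{sec:bidi} presents the bidirectional system and proves the three
theorems. Section~\ref{sec:related} discusses related work and
Section~\ref{sec:concl} concludes.

\section{Bidirectional type theories}\label{sec:theories}

The definitions in this section, and the two type systems given later, are
those of~\cite{fel} in a more compact notation.

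\subsection{Raw syntax}

\emph{Operations} $o$ are divided into \emph{constructors} $c$ and
\emph{destructors} $d$. Terms and argument lists, taken up to renaming of bound
variables, are given by
\[
 t,s,A,B ::= x \mid \mx\{\vec t\,\} \mid o(\Bu)
 \qquad\qquad
 \Bu,\Bv,\Bw ::= \vec x_1.t_1,\dots,\vec x_n.t_n
\]
where each \emph{metavariable} $\mx$ and each operation has a fixed arity. A
\emph{context} $\Gamma,\Delta$ is a list of declarations $x:A$. A
\emph{metavariable context} $\Theta,\Xi$ is a list of declarations
$\mx\{\Delta\}:A$ without free variables, where $\Delta$ declares the arguments
of $\mx$ and binds them in $A$. Declarations may refer to earlier ones. We
write $\Gamma.\Delta$ for concatenation, and $\Gamma_{<x}$ or $\Theta_{<\mx}$
for the part preceding a declaration. All expressions are well-scoped, and
variables are renamed to avoid clashes.

A \emph{substitution} $\sigma$ sends some variables to terms and some
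metavariables to abstractions, and fixes the rest. Its action $e[\sigma]$
avoids capture, with $\mx\{\vec t\,\}[\sigma]=s[\vec t\,[\sigma]/\vec x]$ when
$\sigma$ sends $\mx$ to $\vec x.s$. We write $\sigma_\mx$ for this body $s$,
naming $\vec x$ as in the declaration of $\mx$. A list $\vec t$ indexed by
$\Delta$, or $\Bv$ indexed by $\Theta$, is used as a substitution, and $\id$
denotes an identity list. We use the usual unit and composition laws silently.
For instance, $A[\Bv][\sigma]=A[\Bv[\sigma]]$ if $\mx\{\Delta\}:A$ is declared
in $\Theta$ and $\Bv$ is indexed by $\Theta$.

A \emph{pattern over $\Theta$} is a term $P$ without free variables, built from
constructors and metavariables, in which each metavariable of $\Theta$ occurs
exactly once, applied to the list of all variables bound above it. Thus
$P[\Bv]$ is obtained by placing each $\Bv_\mx$ at a fixed position of $P$, and
it determines $\Bv$. (In~\cite{fel} the metavariables must also occur in the
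order of $\Theta$. We do not need this.)

\subsection{Theories}

A \emph{theory} consists of finitely many rewrite rules and finitely many
operations, each with exactly one \emph{schematic rule} of one of the following
kinds.
\begin{center}
\begin{tabular}{llll}
 kind & schematic rule & arguments $\Theta_o$ & result $K_o$\\\hline
 sort rule & $c(\Xi_e)\ \sort$ & $\Xi_e$ & $\sort$\\
 constructor rule & $c(\Xi_p;\Xi_e;\Bv_i/\Xi_i):P$ & $\Xi_p.\Xi_e$ & $P[\id,\Bv_i]$\\
 destructor rule & $d(\Xi_p;\mx:P;\Xi_e):U$ & $\Xi_p.(\mx:P).\Xi_e$ & $U$
\end{tabular}
\end{center}
The arguments in $\Xi_p$ are \emph{erased}: only the others are written after
the operation. In a constructor rule, $P$ is a pattern over $\Xi_p.\Xi_i$, and
$\Bv_i$ gives the values of the \emph{indices} $\Xi_i$ in terms of
$\Xi_p.\Xi_e$. In a destructor rule, $P$ is a pattern over $\Xi_p$, and $U$ is
a term over $\Theta_d$. Neither $\Bv_i$ nor $U$ has free variables. The last
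two columns let us treat the three kinds together. The letter $K$ ranges over
terms and the special symbol $\sort$, which is fixed by substitution and
convertible only to itself.

A \emph{rewrite rule} is of the form $l\longmapsto r$, where $l$ is a pattern
except that its head is a destructor, and $r$ has no free variables and only
metavariables from $l$. No two left-hand sides may have a common instance.

\begin{example}
Given sort rules $\Ty()\ \sort$ and $\Tm(\mathtt A:\Ty)\ \sort$, application
has the destructor rule
\[
 @\bigl(\mathtt A:\Ty,\ \mathtt B\{x:\Tm(\mathtt A)\}:\Ty;\
 \mathtt t:\Tm(\Pi(\mathtt A,x.\mathtt B\{x\}));\
 \mathtt u:\Tm(\mathtt A)\bigr):\Tm(\mathtt B\{\mathtt u\})
\]
and the rewrite rule
$@(\lambda(x.\mathtt t\{x\}),\mathtt u)\longmapsto\mathtt t\{\mathtt u\}$.
\end{example}

\subsection{Rewriting}

A step $t\red t'$ replaces a subterm $l[\Bv]$ by $r[\Bv]$, and
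\emph{conversion} $\equiv$ is the generated equivalence. Both extend
componentwise to lists, substitutions and contexts. The rules form a pattern
rewrite system in the sense of Mayr and Nipkow~\cite{mn}, over one base type.
It is left-linear. It has no critical pairs, since left-hand sides contain
destructors only at the head and have no common instance. Two standard facts
therefore apply.
\begin{itemize}
\item If $e\reds e'$ and $\sigma\reds\sigma'$ then
 $e[\sigma]\reds e'[\sigma']$ \cite[Section~3]{mn}. Hence $e\equiv e'$ and
 $\sigma\equiv\sigma'$ imply $e[\sigma]\equiv e'[\sigma']$.
\item Rewriting is confluent \cite[Theorem~6.11]{mn}. Hence convertible terms
 have a common reduct.
\end{itemize}

\begin{lemma}[Instances of a pattern]\label{pat}
Let $P$ be a pattern.
\begin{enumerate}
\item Every reduct of $P[\Bv]$ is of the form $P[\Bv']$ with $\Bv\reds\Bv'$.
\item If $P[\Bv]\equiv P[\Bv']$ then $\Bv\equiv\Bv'$.
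\end{enumerate}
\end{lemma}
\begin{proof}
No redex is headed by a constructor, so a step from $P[\Bv]$ takes place inside
the unique copy of some $\Bv_\mx$. This gives (1). For (2), a common reduct is
of the form $P[\Bw]$ for a unique $\Bw$, and by (1) both lists reduce to $\Bw$.
\end{proof}

\section{Declarative type system}\label{sec:decl}

\subsection{Typing rules and valid theories}

Figure~\ref{fig:decl} defines the judgments $\Theta\vdash$ and
$\Theta;\Gamma\vdash$ and $\Theta;\Gamma\vdash t:K$. Judgments on lists
abbreviate families of premises:
\begin{align*}
 \Theta;\Gamma\vdash\vec t:\Delta &\quad\text{means}\quad
 \Theta;\Gamma\vdash\ \text{ and }\ \Theta;\Gamma\vdash t_x:A[\vec t\,]
 \ \text{ for all } x:A \text{ in }\Delta,\\
 \Theta;\Gamma\vdash\Bv:\Xi &\quad\text{means}\quad
 \Theta;\Gamma\vdash\ \text{ and }\ \Theta;\Gamma.\Delta[\Bv]\vdash\Bv_\mx:A[\Bv]
 \ \text{ for all } \mx\{\Delta\}:A \text{ in }\Xi.
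\end{align*}
These are what the list rules of~\cite{fel} unfold to, and \textsc{Op} collects
its three rules for operations. We omit $\Theta$ or $\Gamma$ when it is empty.
In particular, a judgment $\Gamma\vdash t:K$ contains no metavariables.

\begin{figure}[ht]
\begin{mathpar}
\inferrule{ }{\cdot\vdash}
\and
\inferrule{\Theta;\Delta\vdash A:\sort}{\Theta,\mx\{\Delta\}:A\vdash}
\and
\inferrule{\Theta\vdash}{\Theta;\cdot\vdash}
\and
\inferrule{\Theta;\Gamma\vdash A:\sort}{\Theta;\Gamma,x:A\vdash}
\\
\inferrule[Var]{\Theta;\Gamma\vdash\\ (x:A)\in\Gamma}{\Theta;\Gamma\vdash x:A}
\and
\inferrule[MVar]{\Theta;\Gamma\vdash\vec t:\Delta\\ (\mx\{\Delta\}:A)\in\Theta}
 {\Theta;\Gamma\vdash\mx\{\vec t\,\}:A[\vec t\,]}
\\
\inferrule[Op]{\Theta;\Gamma\vdash\Bp,\Bu:\Theta_o\\
 \bigl\langle\,\Theta;\Gamma\vdash K_o[\Bp,\Bu]:\sort\,\bigr\rangle}
 {\Theta;\Gamma\vdash o(\Bu):K_o[\Bp,\Bu]}
\and
\inferrule[Conv]{\Theta;\Gamma\vdash t:A\\ \Theta;\Gamma\vdash B:\sort\\ A\equiv B}
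 {\Theta;\Gamma\vdash t:B}
\end{mathpar}
\caption{Declarative rules. In \textsc{Op}, $\Bp$ lists the erased arguments,
and the bracketed premise is present only when $o$ has a constructor rule.}
\label{fig:decl}
\end{figure}

Two properties can be read off the rules. First, by following leftmost
premises, a derivation of $\Theta;\Gamma\vdash t:K$ contains one of
$\Theta;\Gamma\vdash$. The latter contains derivations of $\Theta\vdash$, of
$\Theta;\Gamma_{<x}\vdash A:\sort$ for each $x:A$ in $\Gamma$, and of
$\Theta_{<\mx};\Delta\vdash A:\sort$ for each $\mx\{\Delta\}:A$ in $\Theta$.
Second, a derivation of $\Theta;\Gamma\vdash t:K$ ends with the rule for the
head of $t$, followed by uses of \textsc{Conv}. So the premises of that rule
hold, and its result is convertible to $K$. We call this \emph{inversion}.

A theory is \emph{well-typed} if its schematic rules satisfy the following
conditions.\footnote{In~\cite{fel} each condition must be derivable from the
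preceding rules alone. It is then derivable in the whole theory.}
\begin{itemize}
\item For a sort rule, $\Theta_c\vdash$.
\item For a constructor rule, $\Theta_c\vdash\id,\Bv_i:\Xi_p.\Xi_i$ and
 $\Xi_p.\Xi_i\vdash P:\sort$.
\item For a destructor rule, $\Theta_d\vdash U:\sort$, and hence also
 $\Xi_p\vdash P:\sort$.
\end{itemize}
In each case $\Theta_o\vdash$. The theory is \emph{valid} if, in addition,
$\Gamma\vdash l[\Bv]:A$ implies $\Gamma\vdash r[\Bv]:A$ for every rewrite rule
$l\longmapsto r$.

\subsection{Substitution}

Let $\Gamma\vdash$. A substitution $\sigma$ for $\Theta$ and $\Delta$ is
\emph{admissible from $\Theta;\Delta$ to $\Gamma$} if, for every well-formed
context $\Gamma'$ that has $\Gamma$ as a prefix,
\begin{itemize}
\item[(a)] for each $x:A$ in $\Delta$, we have $\Gamma'\vdash x[\sigma]:B$ for
 some $B\equiv A[\sigma]$;
\item[(b)] for each $\mx\{\Delta_\mx\}:A$ in $\Theta$, if
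 $\Gamma'\vdash\vec s:\Delta_\mx[\sigma]$ then
 $\Gamma'\vdash\sigma_\mx[\vec s\,]:A[\sigma][\vec s\,]$.
\end{itemize}

\begin{lemma}[Substitution]\label{subst}
Let $\sigma$ be admissible from $\Theta;\Delta$ to $\Gamma$, and let
$\mathcal J$ be empty or of the form $t:K$. If
$\Theta;\Delta.\Delta'\vdash\mathcal J$ then
$\Gamma.\Delta'[\sigma]\vdash\mathcal J[\sigma]$.
\end{lemma}
\begin{proof}
By induction on the height of the derivation, for all $\sigma$ and all contexts
at once. Put $\Gamma'=\Gamma.\Delta'[\sigma]$.
\begin{itemize}
\item $\mathcal J$ is empty. If $\Delta'$ is empty, $\Gamma\vdash$ is assumed.
 Otherwise apply the induction hypothesis to the premise and extend the context
 again.
\item Case \textsc{Var}, for $x:A$. The induction hypothesis gives
 $\Gamma'\vdash$. If $x$ is in $\Delta'$, use \textsc{Var}. If $x$ is in
 $\Delta$, the premise contains a derivation of
 $\Theta;\Delta_{<x}\vdash A:\sort$, and $\sigma$ restricts to an admissible
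 substitution from $\Theta;\Delta_{<x}$ to $\Gamma'$. So the induction
 hypothesis gives $\Gamma'\vdash A[\sigma]:\sort$. Conclude by (a) and
 \textsc{Conv}.
\item Case \textsc{MVar}, for $\mx\{\vec t\,\}$. The induction hypothesis gives
 $\Gamma'\vdash\vec t\,[\sigma]:\Delta_\mx[\sigma]$. Conclude by (b).
\item Cases \textsc{Op} and \textsc{Conv}. Apply the induction hypothesis to
 each premise, adding to $\Delta'$ the variables that the premise binds. The
 results are the premises of the same rule for $\mathcal J[\sigma]$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{struct}
Items (1) and (2) hold in every theory, and (3) and (4) in every well-typed
theory.
\begin{enumerate}
\item If $\Gamma\vdash t:K$ and $\Gamma\equiv\Gamma'$ and
 $\Gamma'.\Delta\vdash$, then $\Gamma'.\Delta\vdash t:K$.
\item If $\Gamma\vdash\Bv:\Theta$ and $\Theta;\Delta\vdash t:K$, then
 $\Gamma.\Delta[\Bv]\vdash t[\Bv]:K[\Bv]$.
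\item If $\Gamma\vdash t:A$, then $\Gamma\vdash A:\sort$.
\item If $\Gamma\vdash\Bp,\Bu:\Theta_o$, then $\Gamma\vdash o(\Bu):K_o[\Bp,\Bu]$.
 If $o$ has a constructor rule, then also
 $\Gamma\vdash\Bp,\Bv_i[\Bp,\Bu]:\Xi_p.\Xi_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By \textsc{Var}, the identity is admissible from $\Gamma$ to
$\Gamma'.\Delta$.

(2) It suffices that $\Bv$ satisfies (b). Let $\Gamma'$ extend $\Gamma$, with
$\Gamma'\vdash\vec s:\Delta_\mx[\Bv]$. By \textsc{Var} and (1), the
substitution $\id,\vec s$ is admissible from $\Gamma.\Delta_\mx[\Bv]$ to
$\Gamma'$. Apply it to $\Gamma.\Delta_\mx[\Bv]\vdash\Bv_\mx:A[\Bv]$.

(3) Consider the last rule. For \textsc{Var} use (1), and for a destructor
apply (2) to $\Theta_d\vdash U:\sort$. In the other cases the claim is a
premise.

(4) Only constructor rules need an argument. Applying (2) to each component of
$\Theta_c\vdash\id,\Bv_i:\Xi_p.\Xi_i$ gives the second claim. Applying (2) once
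more, to $\Xi_p.\Xi_i\vdash P:\sort$, gives the bracketed premise of
\textsc{Op}.
\end{proof}

\subsection{Typing up to conversion}

Define \emph{loose typing} by
\[
 \Gamma\Vdash t:K \qquad\text{iff}\qquad
 \Gamma'\vdash t:K'\ \text{ for some }\Gamma'\equiv\Gamma\text{ and }K'\equiv K.
\]
Neither $\Gamma$ nor $K$ need be well-formed, and both may be replaced by
convertible expressions at no cost. The next lemma is the only place where we
return from loose typing to ordinary typing.

\begin{lemma}[Assembly]\label{assembly}
Let $\Gamma\vdash$ and $\Theta\vdash$. If
$\Gamma.\Delta[\Bv]\Vdash\Bv_\mx:A[\Bv]$ for every $\mx\{\Delta\}:A$ in
$\Theta$, then $\Gamma\vdash\Bv:\Theta$.
\end{lemma}
\begin{proof}
By induction along $\Theta$. Suppose that the part of $\Bv$ before $\mx$ is
typed by $\Theta_{<\mx}$. Since $\Theta_{<\mx};\Delta\vdash A:\sort$,
Corollary~\ref{struct}(2) gives $\Gamma.\Delta[\Bv]\vdash A[\Bv]:\sort$. Then
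Corollary~\ref{struct}(1) and \textsc{Conv} turn the hypothesis for $\mx$ into
$\Gamma.\Delta[\Bv]\vdash\Bv_\mx:A[\Bv]$.
\end{proof}

\begin{lemma}[Loose subject reduction]\label{sr}
In a valid theory, if $\Gamma\Vdash t:K$ and $t\red t'$ then
$\Gamma\Vdash t':K$.
\end{lemma}
\begin{proof}
By induction on the depth of the redex. We may assume $\Gamma\vdash t:K$. A
step at the root is covered by validity. Otherwise $t=o(\Bu)$ and $t'=o(\Bu')$,
and inversion gives $\Gamma\vdash\Bp,\Bu:\Theta_o$ with $K\equiv K_o[\Bp,\Bu]$.
By the induction hypothesis, the reduced argument keeps its loose typing. As
$\Bp,\Bu'\equiv\Bp,\Bu$, the list $\Bp,\Bu'$ satisfies the hypothesis of
Lemma~\ref{assembly}. Hence $\Gamma\vdash\Bp,\Bu':\Theta_o$, and
Corollary~\ref{struct}(4) types $t'$ by $K_o[\Bp,\Bu']\equiv K$.
\end{proof}

\begin{lemma}[Recovered arguments are well-typed]\label{typed-match}
In a valid theory, let $P$ be a pattern over $\Theta$ with
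$\Theta\vdash P:\sort$. If $\Gamma\vdash B:\sort$ and $B\reds P[\Bv]$, then
$\Gamma\vdash\Bv:\Theta$.
\end{lemma}
\begin{proof}
Call an occurrence of a subpattern $Q$ of $P$ \emph{good} if
\[
 \Theta;\Delta\vdash Q:K
 \qquad\text{and}\qquad
 \Gamma.\Delta[\Bv]\Vdash Q[\Bv]:K[\Bv]
\]
for some $K$ and some $\Delta$ declaring, in order, the variables bound above
$Q$. By Lemma~\ref{sr}, $P$ itself is good.

Suppose that $c(\BQ)$ is good. Inverting both judgments gives erased arguments
$\Bp$ and $\Bp'$, and a context $\Gamma'\equiv\Gamma.\Delta[\Bv]$, such that
\[
 \Theta;\Delta\vdash\Bp,\BQ:\Theta_c,\qquad
 \Gamma'\vdash\Bp',\BQ[\Bv]:\Theta_c,\qquad
 K_c[\Bp[\Bv],\BQ[\Bv]]\equiv K[\Bv]\equiv K_c[\Bp',\BQ[\Bv]].
\]
We have $\Bp[\Bv]\equiv\Bp'$. Indeed, both lists are empty if $c$ has a sort
rule, and otherwise Lemma~\ref{pat}(2) applies to the pattern of its
constructor rule. Put $\Bw=\Bp,\BQ$, so that $\Bw[\Bv]\equiv\Bp',\BQ[\Bv]$. For
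each non-erased argument $\my\{\Delta_\my\}:A$ of $c$, the two list judgments
now give
\[
 \Theta;\Delta.\Delta_\my[\Bw]\vdash\BQ_\my:A[\Bw]
 \qquad\text{and}\qquad
 \Gamma.(\Delta.\Delta_\my[\Bw])[\Bv]\Vdash\BQ_\my[\Bv]:A[\Bw][\Bv].
\]
So the arguments of a good occurrence are good.

It follows that each $\mx\{\Delta_\mx\}:A$ in $\Theta$ has a good occurrence
$\mx\{\id\}$. Inverting $\Theta;\Delta\vdash\mx\{\id\}:K$ gives $K\equiv A$ and
$\Theta;\Delta\vdash\id:\Delta_\mx$. Inverting the latter, variable by
variable, gives $\Delta\equiv\Delta_\mx$. Hence
$\Gamma.\Delta_\mx[\Bv]\Vdash\Bv_\mx:A[\Bv]$, and Lemma~\ref{assembly}
concludes.
\end{proof}

\section{Bidirectional type system}\label{sec:bidi}

\subsection{Matching modulo rewriting}

The judgment $P\prec B\leadsto\Bv$, for $B$ without metavariables, is defined
by recursion on subpatterns. In the second rule, $\Bv$ collects the results
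$\Bv^1,\dots,\Bv^n$.\footnote{In~\cite{fel} the reduct of $B$ must be
head-normal, which is automatic for a term headed by a constructor.}
\begin{mathpar}
\inferrule{ }{\mx\{\vec x\}\prec B\leadsto\vec x.B}
\and
\inferrule{B\reds c(\vec x_1.B_1,\dots,\vec x_n.B_n)\\
 Q_k\prec B_k\leadsto\Bv^k\ \ (1\le k\le n)}
 {c(\vec x_1.Q_1,\dots,\vec x_n.Q_n)\prec B\leadsto\Bv}
\end{mathpar}

\begin{lemma}[Matching]\label{match}\leavevmode
\begin{enumerate}
\item If $P\prec B\leadsto\Bv$ then $B\reds P[\Bv]$. The converse holds if
 $B=P[\Bv]$ or if $P$ is headed by a constructor.
\item If $B\equiv P[\Bv]$ then $P\prec B\leadsto\Bv'$ for some $\Bv'\equiv\Bv$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim and $P\prec P[\Bv]\leadsto\Bv$ are immediate by induction
on the pattern. If $P$ is headed by a constructor, the second rule lets us
precede the latter by any reduction $B\reds P[\Bv]$.
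(2) This is clear if $P$ is a metavariable. Otherwise, confluence and
Lemma~\ref{pat}(1) give $B\reds P[\Bv']$ with $\Bv\reds\Bv'$, and (1) applies.
\end{proof}

\subsection{Bidirectional typing rules}

\emph{Checkable} and \emph{inferable} terms are given by the following
grammars, where $\Bu$ is a list of abstractions of checkable terms.
\[
 \text{checkable}\ ::=\ c(\Bu)\mid\underline{\text{inferable}}
 \qquad\quad
 \text{inferable}\ ::=\ x\mid d(\text{inferable},\Bu)\mid
 \text{checkable}::\text{checkable}
\]
Removing underlines and replacing each \emph{ascription} $t::T$ by $t$ turns a
bidirectional expression $e$ into an ordinary one, written $\er{e}$. The typing
rules are in Figure~\ref{fig:bidi}. The expression being typed, called the
\emph{subject}, is bidirectional. Contexts, sorts and the list $\Bv$ are
ordinary expressions without metavariables.

\begin{figure}[ht]
\begin{mathpar}
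\inferrule[Var]{(x:A)\in\Gamma}{\Gamma\vdash x\Rightarrow A}
\and
\inferrule[Annot]{\Gamma\vdash T\Leftarrow\sort\\ \Gamma\vdash t\Leftarrow\er{T}}
 {\Gamma\vdash t::T\Rightarrow\er{T}}
\and
\inferrule[Switch]{\Gamma\vdash t\Rightarrow A\\ A\equiv B}
 {\Gamma\vdash\underline t\Leftarrow B}
\and
\inferrule[Sort]{\Gamma\mid\varepsilon:(\cdot)\vdash\Bu\Leftarrow\Xi_e}
 {\Gamma\vdash c(\Bu)\Leftarrow\sort}
\and
\inferrule[Cons]{P\prec B\leadsto\Bp,\Bq\\
 \Gamma\mid\Bp:\Xi_p\vdash\Bu\Leftarrow\Xi_e\\ \Bq\equiv\Bv_i[\Bp,\er{\Bu}]}
 {\Gamma\vdash c(\Bu)\Leftarrow B}
\and
\inferrule[Dest]{\Gamma\vdash t\Rightarrow B\\ P\prec B\leadsto\Bp\\
 \Gamma\mid\Bp,\er{t}:\Xi_p.(\mx:P)\vdash\Bu\Leftarrow\Xi_e}
 {\Gamma\vdash d(t,\Bu)\Rightarrow U[\Bp,\er{t},\er{\Bu}]}
\and
\inferrule[List]{\Gamma.\Delta[\Bv,\er{\Bu}]\vdash\Bu_\mx\Leftarrow A[\Bv,\er{\Bu}]
 \quad\text{for each }\mx\{\Delta\}:A\text{ in }\Xi\text{, in order}}
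 {\Gamma\mid\Bv:\Theta\vdash\Bu\Leftarrow\Xi}
\end{mathpar}
\caption{Bidirectional rules. \textsc{Sort}, \textsc{Cons} and \textsc{Dest}
apply to operations with a sort, constructor and destructor rule respectively,
and use the data of that rule.}
\label{fig:bidi}
\end{figure}

A \emph{goal} is a bidirectional judgment in which the inferred sort, if there
is one, is left open. Its \emph{inputs} are $\Gamma$ and, where present, the
sort to check against or the list $\Bv$. At most one rule fits a goal. A
\emph{run} on the goal fails if no rule fits, and otherwise goes through the
premises of the rule from left to right. It makes a run on each typing premise,
tests each conversion, and chooses any solution of each matching premise. It
fails as soon as a sub-run fails, a conversion is false or a matching premise
has no solution. Otherwise it succeeds. Since subjects get smaller, every goal
has a run. The successful runs are exactly the derivations.

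\begin{lemma}[Runs agree]\label{runs}
Consider two runs on goals that differ at most by a conversion of their inputs.
Either both fail or both succeed, and any sorts they infer are convertible.
\end{lemma}
\begin{proof}
By induction on the subject. The two runs use the same rule. We follow them
side by side and check that the data obtained so far stay convertible. Premises
and conclusions are built from these data by substitution, context extension
and lookup, all of which preserve $\equiv$. So conversion tests get the same
answer, and sub-runs agree by the induction hypothesis. By Lemma~\ref{match}, a
matching premise has a solution in both runs or in neither. Any two solutions
are convertible by Lemma~\ref{pat}(2).
\end{proof}

Thus any one run tells us whether a goal is derivable, and derivability is
unaffected by conversion of the inputs.

\subsection{Correctness of bidirectional typing}

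The following table gives each judgment a precondition and a postcondition. A
goal is \emph{well-posed} if its precondition holds.
\begin{center}
\begin{tabular}{lll}
 judgment & precondition & postcondition\\\hline
 $\Gamma\vdash t\Rightarrow A$ & $\Gamma\vdash$ & $\Gamma\vdash\er{t}:A$\\
 $\Gamma\vdash t\Leftarrow B$ & $\Gamma\vdash B:\sort$ & $\Gamma\vdash\er{t}:B$\\
 $\Gamma\vdash T\Leftarrow\sort$ & $\Gamma\vdash$ & $\Gamma\vdash\er{T}:\sort$\\
 $\Gamma\mid\Bv:\Theta\vdash\Bu\Leftarrow\Xi$ &
 $\Theta.\Xi\vdash$ \ and \ $\Gamma\vdash\Bv:\Theta$ &
 $\Gamma\vdash\Bv,\er{\Bu}:\Theta.\Xi$
\end{tabular}
\end{center}
Call a term $t$ \emph{typable} if $\Gamma\vdash t:K$ for some $\Gamma$ and $K$.
The last sentence of the next theorem is what decidability will need.

\begin{theorem}[Soundness]\label{sound}
In a valid theory, if a bidirectional judgment is derivable and its
precondition holds, then its postcondition holds. Moreover, in any run on a
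well-posed goal, every term that is compared, or matched against a pattern, is
typable.
\end{theorem}
\begin{proof}
We prove both claims for runs, by induction on the subject. In each case we
check that the subgoals reached are well-posed, so that the induction
hypothesis applies to them. We stop wherever the run fails.
\begin{itemize}
\item Case \textsc{Var}. Use the declarative rule.
\item Case \textsc{Annot}. The postcondition of the first subgoal is the
 precondition of the second, whose postcondition is the one required.
\item Case \textsc{Switch}. The subgoal gives $\Gamma\vdash\er{t}:A$. Then $A$
 is typable by Corollary~\ref{struct}(3), and $B$ by the precondition. Conclude
 by \textsc{Conv}.
\item Case \textsc{List}. When the run reaches $\mx\{\Delta\}:A$, the earlier
 subgoals have shown that the part of $\Bv,\er{\Bu}$ before $\mx$ is typed by
 $\Theta.\Xi_{<\mx}$. As $\Theta.\Xi_{<\mx};\Delta\vdash A:\sort$, the subgoal
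 for $\mx$ is well-posed by Corollary~\ref{struct}(2). Together the subgoals
 give the postcondition.
\item Case \textsc{Sort}. The subgoal is well-posed since $\Theta_c\vdash$.
 Conclude by \textsc{Op}.
\item Case \textsc{Cons}. The matched term $B$ is typable by the precondition.
 Lemmas~\ref{match}(1) and~\ref{typed-match} give
 $\Gamma\vdash\Bp,\Bq:\Xi_p.\Xi_i$. So the subgoal is well-posed, and it yields
 $\Gamma\vdash\Bp,\er{\Bu}:\Theta_c$. By Corollary~\ref{struct}(4), the terms
 of $\Bv_i[\Bp,\er{\Bu}]$ are typable, like those of $\Bq$, and
 $\Gamma\vdash c(\er{\Bu}):P[\Bp,\Bv_i[\Bp,\er{\Bu}]]$. If the comparison
 succeeds, this sort is convertible to $P[\Bp,\Bq]\equiv B$. Conclude by
 \textsc{Conv}.
\item Case \textsc{Dest}. The first subgoal gives $\Gamma\vdash\er{t}:B$, so
 $\Gamma\vdash B:\sort$ by Corollary~\ref{struct}(3). Lemmas~\ref{match}(1)
 and~\ref{typed-match} give $\Gamma\vdash\Bp:\Xi_p$. Then
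 $\Gamma\vdash\er{t}:P[\Bp]$ by Corollary~\ref{struct}(2) and \textsc{Conv}. So
 the last subgoal is well-posed, and its postcondition is the premise of
 \textsc{Op}.\qedhere
\end{itemize}
\end{proof}

For the converse, call a bidirectional expression \emph{minimal} if it has no
subexpression of the form $\underline{t::T}$ or $\underline t::T$. An
\emph{annotation} of $e$ is a minimal $e'$ with $\er{e'}=e$.

\begin{theorem}[Annotability]\label{annot}
The following hold in every theory.
\begin{enumerate}
\item If $\Gamma\vdash t:K$, then $\Gamma\vdash\chk t\Leftarrow K$ for some
 checkable annotation $\chk t$ of $t$.
\item If $\Gamma\vdash t:A$, then $\Gamma\vdash\syn t\Rightarrow A'$ for some
 inferable annotation $\syn t$ of $t$ and some $A'\equiv A$.
\item If $\Gamma\vdash\Bv,\Bu:\Theta.\Xi$, then
 $\Gamma\mid\Bv:\Theta\vdash\chk\Bu\Leftarrow\Xi$ for some annotation $\chk\Bu$
 of $\Bu$.
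\end{enumerate}
\end{theorem}
\begin{proof}
Item (3) is item (1) for each component of $\Bu$. We prove (1) and (2) by
induction on the derivation.
\begin{itemize}
\item Case \textsc{Conv}. Keep the same annotations and use Lemma~\ref{runs}.
\item Case \textsc{Var}. Take $\syn t=t$ and $\chk t=\underline t$.
\item Case \textsc{Op} for a sort rule, with $t=c(\Bu)$. Take
 $\chk t=c(\chk\Bu)$.
\item Case \textsc{Op} for a constructor rule, with $t=c(\Bu)$ and
 $K=P[\Bp,\Bv_i[\Bp,\Bu]]$. By Lemma~\ref{match}(1) we have
 $P\prec K\leadsto\Bp,\Bv_i[\Bp,\Bu]$, so \textsc{Cons} checks
 $\chk t=c(\chk\Bu)$ against $K$. The induction hypothesis for the bracketed
 premise gives $\Gamma\vdash\chk K\Leftarrow\sort$. So \textsc{Annot} infers
 $K$ for $\syn t=\chk t::\chk K$.
\item Case \textsc{Op} for a destructor rule, with $t=d(s,\Bu)$ and
 $K=U[\Bp,s,\Bu]$. The induction hypothesis gives
 $\Gamma\vdash\syn s\Rightarrow B$ with $B\equiv P[\Bp]$, so
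 $P\prec B\leadsto\Bp'$ for some $\Bp'\equiv\Bp$ by Lemma~\ref{match}(2). It
 also gives $\Gamma\mid\Bp,s:\Xi_p.(\mx:P)\vdash\chk\Bu\Leftarrow\Xi_e$, where
 Lemma~\ref{runs} lets us replace $\Bp$ by $\Bp'$. So \textsc{Dest} infers
 $U[\Bp',s,\Bu]\equiv K$ for $\syn t=d(\syn s,\chk\Bu)$, and \textsc{Switch}
 checks $\chk t=\underline{\syn t}$.
\end{itemize}
We ascribe only terms headed by a constructor, and underline only variables and
terms headed by a destructor. The annotations are therefore minimal.
\end{proof}

\begin{remark}
If $t=\er{s}$ and $s$ contains no ascription, then the clauses above rebuild
$s$: we get $\chk t=s$ when $s$ is checkable, and $\syn t=s$ when $s$ is
inferable. This is the ascription-free completeness of~\cite{fel}.
\end{remark}

\subsection{Decidability of bidirectional typing}

A theory is \emph{weakly normalizing} if $\Gamma\vdash t:A$ implies that $t$
has a normal form. Every strongly normalizing theory has this property.

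\begin{theorem}[Decidability]\label{dec}
In a valid and weakly normalizing theory, it is decidable whether a well-posed
goal is derivable.
\end{theorem}
\begin{proof}
By Lemma~\ref{runs} it suffices to compute one run. By Theorem~\ref{sound} we
only ever have to compare or match typable terms. These have normal forms: this
is the hypothesis, except for a sort $c(\Bu)$, where it suffices to normalize
the arguments. A term has finitely many one-step reducts, so breadth-first
search finds the normal form. (Under strong normalization any strategy does.)

To test a conversion, compare normal forms. To match $B$ against a pattern $P$
of the theory, note that $P$ is a well-typed sort, hence headed by a
constructor. Test whether the normal form $N$ of $B$ is syntactically of the
form $P[\Bv]$. If so, $P\prec B\leadsto\Bv$ by Lemma~\ref{match}(1). If not,
there is no solution. Indeed, a solution $\Bv$ would give
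$B\reds P[\Bv]\reds N$ by confluence, making $N$ an instance of $P$ by
Lemma~\ref{pat}(1).
\end{proof}

\section{Related work}\label{sec:related}

The framework and the three theorems are Felicissimo's, and our comparisons
refer to the extended version of his paper~\cite{fel}. We keep his plan of
deriving soundness from subject reduction and a typing lemma for patterns. Our
proof of annotability is essentially his, including the use of the redundant
premise in constructor rules. He also remarks that weak normalization would
suffice for matching. What differs is the route to soundness and decidability,
through loose typing and the agreement of runs.

Several ingredients have precedents. Inversion up to conversion is the
generation lemma of pure type systems~\cite{bar}. Obtaining weakening and
substitution from one lemma about well-typed maps between contexts is an idea
we take from Goguen and McKinna~\cite{gm}, and quantifying over extensions of
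the target context is the usual Kripke device. The left-to-right argument of
Lemma~\ref{assembly} appears, without binders, in Blanqui's analysis of typable
instances of algebraic patterns~\cite{bla}. Bauer and Petkovi\'c
Komel~\cite{bpk} also study the soundness of matching in general dependent type
theories, for patterns that do not reach under binders.

The discipline of preconditions and postconditions is McBride's~\cite{mcb};
Lennon-Bertrand~\cite{mlb} applies it to the Calculus of Inductive
Constructions. Annotability as the notion of completeness is discussed by
Dunfield and Krishnaswami~\cite{dk}. Slattery and Sterling~\cite{ss} describe
elaboration for Martin-L\"of type theory by partial functions into typed terms
modulo judgmental equality, with injectivity of type formers making the
recovered arguments unique. Lemma~\ref{runs} is an elementary counterpart of
that view for raw terms. Their elaborators are correct by construction, and
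they do not address the equivalence of the two systems considered here. Chen
and Ko~\cite{ck} give a generic and mechanized treatment for simple types,
where conversion does not arise.

\section{Conclusion}\label{sec:concl}

We have reproved soundness, annotability and decidability for generic
bidirectional typing. Working up to conversion confines the dependencies
between the arguments of a rule to Lemma~\ref{assembly} and to the
\textsc{List} case of soundness. It confines the nondeterminism of matching to
Lemma~\ref{runs}. The method relies on conversion being defined on raw terms,
since loose typing mentions contexts and sorts that may be ill-formed. We do
not know whether it extends to type-directed equalities such as $\eta$-laws,
which also lie outside the framework of~\cite{fel}.

\end{document}
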